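\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[Closed field lines and non-resistive MHD]{Stability and Instability of 3D Compressible Non-Resistive MHD: Closed Field Lines and Rational Background Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible viscous, non-resistive MHD system on the three-dimensional torus near a constant magnetic field of arbitrary rational direction. We prove that a small $H^s$ perturbation, $s>5/2$, stays small and relaxes to an equilibrium with field parallel to the background if and only if all its magnetic lines close after one turn. No symmetry is assumed. When the lines close, the solution is global, is bounded in $H^s$ with no loss of derivatives, and converges in $H^k$ at the rate $(1+t)^{-(s-k)/2}$ for $0\le k\le s$. This improves a theorem of Li, Li, Wu and Xu, which requires symmetric data and an integer $s>7$, and allows the $H^s$ norm to grow. We also show that stability fails for unrestricted perturbations: there are explicit, arbitrarily small analytic data whose solutions do not remain close to the constant state.
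\end{abstract}
\maketitle

\section{Introduction}

\subsection{The system and the equilibrium}
The density $\rho$, velocity $u$ and magnetic field $b$ of a viscous, perfectly conducting barotropic fluid satisfy
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho D_tu-\LL u+\nabla P(\rho)=(\nabla\times b)\times b,\\
&D_tb-b\cdot\nabla u+b\dv u=0,\qquad \dv b=0,
\end{aligned}\right.
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$ and $\LL=\mu\Delta+(\lambda+\mu)\nabla\dv$. We assume that $\mu>0$, $\lambda+2\mu>0$, and that $P$ is smooth on $(0,\infty)$ with $P'>0$.

We are interested in $\Z^3$-periodic solutions near $(1,0,n)$, where $n$ is a positive multiple of a primitive vector $\ell\in\Z^3$. Rotate the axes, divide lengths by $|\ell|$ and $(u,b)$ by $|n|$, and rescale time accordingly. This only multiplies $\mu,\lambda,P$ by positive constants. We may therefore suppose that
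\[
n=e_3,\qquad x\in\T=\R^3/\Lambda,
\]
where $\Lambda$ is a lattice having $e_3$ as a primitive vector. We write
\[
a=\rho-1,\qquad B=b-e_3,\qquad U=(a,u,B),\qquad Z=(a,B).
\]
A subscript $h$ denotes the first two components of a vector, and
\[
\ol f(x_h)=\int_0^1f(x_h,x_3)\,dx_3,\qquad \wt f=f-\ol f .
\]
The data $U_0$ are always subject to
\begin{equation}\label{mean}
\inf\rho_0>0,\qquad \dv B_0=0,\qquad \int_\T\rho_0u_0\,dx=0.
\end{equation}
The last condition is a choice of Galilean frame. Our only structural hypothesis concerns $b_0$, viewed as a periodic vector field on $\R^3$:
\begin{equation}\label{C}
\text{for every $x\in\R^3$, the field line through $x$ also passes through $x+e_3$.}\tag{C}
\end{equation}

\subsection{Main results}
\begin{thm}\label{thm1}
Let $s\ge s_0>5/2$ be real numbers. There are $\varepsilon,C>0$, depending only on $s_0,s,\Lambda,\mu,\lambda,P$, with the following property. If $U_0\in H^s(\T)$ satisfies \eqref{mean}, $b_0$ satisfies \eqref{C}, and
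\[
\|U_0\|_{H^{s_0}}\le\varepsilon,
\]
then \eqref{mhd} has a unique global solution with $U\in C([0,\infty);H^s)$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\|u\|_{H^{s+1}}^2\,dt\le C\|U_0\|_{H^s}^2 .
\end{equation}
Moreover, there are functions $\rho_\infty(x_h)$ and $\beta_\infty(x_h)$ in $H^s$, with $P(\rho_\infty)+\frac12\beta_\infty^2$ constant, such that $(\rho,u,b)\to(\rho_\infty,0,\beta_\infty e_3)$ in $H^s$ and
\begin{equation}\label{decay}
\|(\rho-\rho_\infty,\,u,\,b-\beta_\infty e_3)(t)\|_{H^k}\le C(1+t)^{-\frac{s-k}{2}}\|U_0\|_{H^s},\qquad 0\le k\le s.
\end{equation}
\end{thm}

The second theorem describes what happens when \eqref{C} fails. The horizontal projection $\Lambda_h$ of $\Lambda$ is a planar lattice. In linear coordinates $(y_1,y_2)$ for which $\Lambda_h=\Z^2$, put
\[
\psi_0(x_h)=\sin^2(\pi y_1)\sin^2(\pi y_2).
\]
We write $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$.

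\begin{thm}\label{thm2}
Let $s>5/2$, let $U_0\in H^s$ satisfy \eqref{mean}, and let $U\in C([0,T^*);H^s)$ be the maximal solution.
\begin{enumerate}
\item[(i)] Suppose that $\|B_0\|_{C^1}$ is sufficiently small and that $b_0$ violates \eqref{C}. Then there is $c>0$ such that $\|B_h(t)\|_{L^\infty}\ge c$ at every time $t<T^*$ at which $\|B(t)\|_{L^\infty}\le\frac12$.
\item[(ii)] Let $a_0=0$, $u_0=0$ and $B_0=\epsilon(\nabla^\perp\psi_0,0)$, with any $\epsilon>0$. Then either $T^*<\infty$, or
\begin{equation}\label{growth}
\sup_{t\ge0}\big(\|(\rho,\rho^{-1})(t)\|_{L^\infty}+\|B_h(t)\|_{C^{1,\alpha}}\big)=\infty\quad\text{for every }\alpha\in(0,1).
\end{equation}
In both cases $\sup_{t<T^*}(\|U\|_{H^s}+\|\rho^{-1}\|_{L^\infty})=\infty$. In particular, $(1,0,e_3)$ is Lyapunov unstable in $H^s$.
\end{enumerate}
\end{thm}

The closest earlier result is \cite[Theorem 1.1]{LLWX}, by Li, Li, Wu and Xu. There $\Lambda=\Z^3$, $s>7$ is an integer, and the data are small in $H^s$, with $a_0,u_{0,h},B_{0,3}$ even and $u_{0,3},B_{0,h}$ odd in $x_3$. For $\sigma\in(0,\frac12)$ they obtain a uniform bound in $H^{s-1}$, a bound of order $(1+t)^{\sigma/2}$ in $H^s$, and the rate $(1+t)^{(\sigma-i)/2}$ for $(\wt a,u,\wt B)$ in $H^{s-i}$, $i=1,2,3$. Our theorems go further in four respects.

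First, symmetry is replaced by a necessary and sufficient condition, for every rational direction. The data of \cite{LLWX} satisfy \eqref{C}. Indeed, their field lines are the graphs of the solutions of $X'=F(X,x_3)$, where $F=b_{0,h}/b_{0,3}$ is odd and $1$-periodic in $x_3$. By uniqueness $X$ is even, so $X(\frac12)=X(-\frac12)$ and $X$ is $1$-periodic. Condition \eqref{C} also holds for $b_0=\nabla(x_1+\xi_1)\times\nabla(x_2+\xi_2)$ with arbitrary small periodic $\xi_1,\xi_2$, and it places no restriction on $\rho_0$ or $u_0$.

Second, the regularity is lowered to the Lipschitz threshold $s>5/2$, only a low norm has to be small, and \eqref{bound} holds in the norm of the data. Thus the loss of one derivative in \cite{LLWX} is not a feature of the equations.

Third, the whole solution converges, including the averages $(\ol a,\ol B)$. The rates carry no $\sigma$-loss and continue down to $L^2$. Their exponents cannot be increased in general; see Remark \ref{sharp}.

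Fourth, stability near a rational field without symmetry is listed as open in \cite{LLWX}. For \eqref{mhd}, Theorem \ref{thm2}(ii) shows that it is false. We do not decide whether all small data violating \eqref{C} give global solutions.

\subsection{Background}
For backgrounds satisfying a Diophantine condition, which rules out all rational directions, stability for \eqref{mhd} was proved by Wu and Zhai \cite{WuZhai}, and with less regularity by Jiu, Liu and Xie \cite{JLX}. The symmetry class above comes from the incompressible work of Pan, Zhou and Zhu \cite{PZZ}. Jiu, Xie and Yan \cite{JXY} treat symmetric incompressible data in $H^s(\T^3)$ for $s>9/2$.

No symmetry is needed on $\T^2$. This was shown by Wu and Zhu \cite{WuZhu}, and recently Qiao, Sun, Wu and Xu \cite{QSWX} obtained a uniform top-order bound in $H^N(\T^2)$, $N\ge5$, for the heat-conducting system. Condition \eqref{C} explains the difference between the dimensions: a planar field near $e_2$ whose first component has mean zero automatically has closed lines, namely the level curves of its stream function.

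Conditions on field lines have appeared before. The admissibility condition of Lin, Xu and Zhang \cite{LXZ} is a whole-plane analogue of \eqref{C}. Lagrangian treatments assume that $b_0$ is a deformation of a constant field; see Tan and Wang \cite{TW} for a slab, and Jiang and Jiang \cite{JJ1,JJ2} for $\T^2$ and for Diophantine fields on $\T^3$. The idea that topology may prevent smooth relaxation goes back at least to Parker \cite{Parker}. Enciso and Peralta-Salas \cite{EP} proved such obstructions in toroidal domains, and Beekie, Friedlander and Vicol \cite{BFV} proved growth of the current for Moffatt's relaxation model.

\subsection{The degeneracy and the role of closed lines}
Following \cite{LLWX}, we use the total pressure
\[
\D=P(\rho)+\tfrac12|b|^2-P(1)-\tfrac12,\qquad p=\D-\D_*,
\]
where $\D_*(t)$ is the mean of $\D$ over $\T$. The momentum equation becomes
\begin{equation}\label{mom}
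\partial_t(\rho u)+\dv(\rho u\otimes u)-\LL u=G+B\cdot\nabla B,\qquad G=\partial_3B-\nabla p .
\end{equation}
The force $G$ controls $\wt B$ and $p$, but at the linear level it does not see $\ol{B_h}$. Symmetry makes $\ol{B_h}$ vanish. We show instead that \eqref{C} yields a small periodic $\xi$ with $b\cdot\nabla(x_h+\xi)=0$. Averaging this identity bounds $\ol{B_h}$ by a small multiple of $\wt B$, which is all that is needed.

\subsection{The decaying unknowns}
With $q=b/\rho$, system \eqref{mhd} gives
\begin{equation}\label{qD}
D_tq=q\cdot\nabla u,\qquad D_t\D=-\big(\rho P'(\rho)+|b|^2\big)\dv u+b\cdot(b\cdot\nabla u).
\end{equation}
To first order, $q-e_3=B-ae_3$ and $\D=P'(1)a+B_3$. Hence, near the equilibrium, each of $Z$, $(B,\D)$ and $(q,\D)$ is a smooth function of each of the others. We split
\[
q=(1+m)e_3+w,\qquad m=\ol{q_3}-1,\qquad w=(q_h,\wt{q_3}),
\]
and set $W=(u,p,w)$. The vector $W$ will decay, while $(m,\D_*)$ selects the limiting equilibrium. The advantage of $q$ over $B$ is that $\dv u$ does not occur in its equation.

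\subsection{Energy functionals}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks. We use the norms of Chemin and Lerner \cite{CL},
\[
\|f\|_{\wt L^\sigma_TH^r}^2=\sum_{j\ge-1}4^{jr}\|\Delta_jf\|_{L^\sigma(0,T;L^2)}^2 .
\]
The norm of $\wt L^2_TH^r$ is equivalent to that of $L^2_TH^r$, and that of $\wt L^\infty_TH^r$ controls that of $L^\infty_TH^r$. For $r\in\{s_0,s\}$ define
\begin{align*}
E_r(T)&=\|U\|_{\wt L^\infty_TH^r}+\|u\|_{L^2_TH^{r+1}},\qquad
N_r(T)=\|W\|_{L^2_TH^{r-1}},\qquad Y_r(T)=\|u\|_{\wt L^1_TH^r},\\
M_r(T)&=\|(1+t)^{\frac r2}W\|_{L^\infty_TL^2}+\|(1+t)^{\frac r2}u\|_{L^2_TH^1}+\|(1+t)^{\frac r2}W\|_{L^2_TH^{-1}} .
\end{align*}
The usual top-order estimate asks for $u\in L^1_tH^r$, which the available weighted bounds just fail to give. Done block by block, it asks only for $Y_r$, and we shall prove $Y_r\lesssim E_r+M_r$. The coupling of a bounded high norm with a decaying low norm follows the two-tier method of Guo and Tice \cite{GT}.

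\subsection{Organization}
Section \ref{pre} contains the calculus inequalities and the Poincar\'e inequality for closed lines. Section \ref{apr} estimates the four functionals and the averaged variables. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{clo} and \ref{ins}.

We write $\|\cdot\|_k$ and $\langle\cdot,\cdot\rangle_k$ for the norm and inner product of $H^k$, defined through $(1-\Delta)^{k/2}$, and $\|\cdot\|_\infty$ for the $L^\infty$ norm. Implicit constants never depend on time or on the small parameter $\delta$ below.

\section{Preliminaries}\label{pre}
The following estimates are standard; see \cite[Chapter 2]{BCD}.

\begin{lem}\label{prod}
Let $s_0>5/2$ and $r>0$. Then
\begin{align}
\|fg\|_k&\lesssim\|f\|_{s_0-1}\|g\|_k\qquad\text{for }|k|\le s_0-1,\label{P1}\\
\|fg\|_r&\lesssim\|f\|_\infty\|g\|_r+\|g\|_\infty\|f\|_r.\label{P2}
\end{align}
If $\Theta$ is smooth and $\Theta(0)=0$, then $\|\Theta(f)\|_r\le C\|f\|_r$, and likewise in $\wt L^\infty_TH^r$, with $C$ depending only on $\Theta$, $r$ and $\sup|f|$.
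\end{lem}

We also need a classical commutator bound, whose short proof we include.

\begin{lem}\label{comm}
Let $r>0$, $\frac1\sigma=\frac1{\sigma_1}+\frac1{\sigma_2}\le1$, and let $\partial$ be a spatial derivative. Then
\[
\Big\|2^{jr}\|[\Delta_j,f]\partial g\|_{L^\sigma_TL^2}\Big\|_{\ell^2_j}\lesssim
\|\nabla f\|_{L^{\sigma_1}_TL^\infty}\|g\|_{\wt L^{\sigma_2}_TH^r}+\|\nabla g\|_{L^{\sigma_2}_TL^\infty}\|f\|_{\wt L^{\sigma_1}_TH^r}.
\]
\end{lem}
\begin{proof}
Write $f=f^\flat+f^\sharp$ with $f^\flat=\sum_{k<j-4}\Delta_kf$. Only the blocks $\Delta_kg$ with $|k-j|\le4$ contribute to $[\Delta_j,f^\flat]\partial g$. By the mean value theorem in the convolution formula for $\Delta_j$, the operator $[\Delta_j,f^\flat]$ has norm $O(2^{-j}\|\nabla f\|_\infty)$ on $L^2$. Both terms of $[\Delta_j,f^\sharp]\partial g$ are $O(\|f^\sharp\|_0\|\nabla g\|_\infty)$ in $L^2$. Thus
\[
\|[\Delta_j,f]\partial g\|_0\lesssim\|\nabla f\|_\infty\sum_{|k-j|\le4}\|\Delta_kg\|_0+\|\nabla g\|_\infty\sum_{k\ge j-4}\|\Delta_kf\|_0 .
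\]
Now apply H\"older's inequality in time and Young's inequality for sequences.
\end{proof}

The next lemma turns \eqref{C} into an equation.

\begin{lem}\label{potential}
Let $r\ge s_0$ and $B\in H^r$, with $\|B\|_{s_0}$ small. If $b=e_3+B$ satisfies \eqref{C}, there is $\xi\in H^r(\T;\R^2)$ such that
\[
B_h+b\cdot\nabla\xi=0,\qquad \|\xi\|_{s_0}\lesssim\|B\|_{s_0},\qquad\|\xi\|_r\lesssim\|B\|_r .
\]
\end{lem}
\begin{proof}
Let $F=B_h/b_3$, and let $\varphi_\tau$ be the flow of the $C^1$ field $V=b/b_3=(F,1)$. The third component of $\varphi_\tau(x)$ is $x_3+\tau$, so \eqref{C} says that $\varphi_1(x)=x+e_3$. The function $d(\tau,x)=(\varphi_\tau(x)-x)_h$ is therefore $\Lambda$-periodic and vanishes at $\tau=0$ and at $\tau=1$. The group property gives $\partial_\tau\varphi_\tau=V\cdot\nabla\varphi_\tau$, that is,
\begin{equation}\label{transp}
\partial_\tau d=V\cdot\nabla d+F .
\end{equation}
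Gronwall's inequality for the flow gives $\|\nabla d\|_\infty\lesssim1$ for $0\le\tau\le1$. The standard $H^r$ estimate for the transport equation \eqref{transp} reads
\[
\frac{d}{d\tau}\|d\|_r\lesssim\|\nabla F\|_\infty\|d\|_r+(1+\|\nabla d\|_\infty)\|F\|_r .
\]
Hence $\|d(\tau)\|_r\lesssim\|F\|_r\lesssim\|B\|_r$, and the same holds with $s_0$ in place of $r$. Set $\xi=\int_0^1d(\tau)\,d\tau$. Integrating \eqref{transp} over $[0,1]$ gives $V\cdot\nabla\xi+F=0$, and we multiply by $b_3$.
\end{proof}

\begin{prop}\label{poin}
Let $r\ge s_0$ and $Z\in H^r$, with $\dv B=0$ and $\|Z\|_{s_0}\lesssim\delta$ for a sufficiently small $\delta$. Suppose that $b$ satisfies \eqref{C}. Then, for $k\in\{-1,s_0-1\}$,
\begin{equation}\label{poin1}
\|p\|_{k+1}+\|(B_h,w,\partial_3Z,\partial_3w)\|_k\lesssim\|G\|_k,\qquad\|B\cdot\nabla B\|_k\lesssim\delta\|G\|_k .
\end{equation}
With $R=\|G\|_{s_0-1}\|Z\|_r$, we also have
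\begin{equation}\label{poin2}
\|(p,w)\|_{r-1}\lesssim\|G\|_{r-1}+R,\qquad\|B\cdot\nabla B\|_{r-1}\lesssim\delta\|G\|_{r-1}+R .
\end{equation}
\end{prop}
\begin{proof}
Since $\dv B=0$, the fields $\partial_3B$ and $\nabla p$ are orthogonal in every $H^k$. The frequencies of $\wt B$ have third component in $2\pi\Z\setminus\{0\}$, and $p$ has mean zero. So, for all real $k$,
\begin{equation}\label{orth}
\|(\wt B,\partial_3B)\|_k+\|p\|_{k+1}\lesssim\|G\|_k .
\end{equation}
Averaging the identity of Lemma \ref{potential} in $x_3$, we get
\begin{equation}\label{key}
\ol{B_h}=-\ol{B_h\cdot\nabla_h\xi+\wt{B_3}\,\partial_3\xi}.
\end{equation}
For $k\in\{-1,s_0-1\}$, \eqref{P1} now gives $\|\ol{B_h}\|_k\lesssim\delta(\|\ol{B_h}\|_k+\|\wt B\|_k)$. Therefore $\|B_h\|_k\lesssim\|G\|_k$, and in particular
\[
\|(B_h,\wt B,\partial_3B,\partial_3p)\|_\infty\lesssim\|G\|_{s_0-1}.
\]
Applying \eqref{P2} to \eqref{key} gives $\|\ol{B_h}\|_{r-1}\lesssim\delta\|(B_h,\wt B)\|_{r-1}+R$, so that $\|B_h\|_{r-1}\lesssim\|G\|_{r-1}+R$.

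Both bounds for $B\cdot\nabla B=B_h\cdot\nabla_hB+B_3\partial_3B$ now follow from \eqref{P1} and \eqref{P2}. Finally, $Z$ and $q$ are smooth functions of $(B,\D)$. Hence $\partial_3Z$ and $\partial_3w=\partial_3q$ are linear combinations of $\partial_3B$ and $\partial_3p$, with coefficients smooth in $Z$. Since $w_h=B_h/\rho$ and $\|w_3\|_k\lesssim\|\partial_3w\|_k$, Lemma \ref{prod} gives the remaining bounds.
\end{proof}

If $\int\rho u\,dx=0$, the mean $u_*$ of $u$ satisfies $u_*\int\rho\,dx=-\int\rho(u-u_*)\,dx$. When $\rho$ lies between two positive constants, this gives
\begin{equation}\label{poinu}
\|u\|_1^2\lesssim\|\nabla u\|_0^2\lesssim-\langle\LL u,u\rangle_0 .
\end{equation}

\section{A priori estimates}\label{apr}
We use the local theory of symmetric hyperbolic--parabolic systems \cite{Kawashima,Serre} in the following form. For $s>5/2$ and $U_0\in H^s$ satisfying \eqref{mean}, there is a unique maximal solution $U\in C([0,T^*);H^s)$ with $\rho>0$. It has $E_s(T)<\infty$ for $T<T^*$, and $\|U\|_s+\|\rho^{-1}\|_\infty$ is unbounded if $T^*<\infty$. (Non-integer $s$ and the finiteness of $E_s$ are obtained in the usual way, by mollifying the data and using the block estimate in the proof of Lemma \ref{lemE}. On a short time interval that estimate needs neither smallness nor \eqref{C}.)

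The conditions \eqref{mean} persist in time. So does \eqref{C}. Indeed, the flow $\Phi_t$ of $u$ commutes with translations by $\Lambda$, and \eqref{qD} and the continuity equation give
\begin{equation}\label{frozen}
q(t,\Phi_t(y))=\nabla\Phi_t(y)\,q(0,y),\qquad\rho(t,\Phi_t(y))\det\nabla\Phi_t(y)=\rho_0(y).
\end{equation}
Thus $\Phi_t$ maps the field lines of $b_0$ onto those of $b(t)$.

In this section the data are as in Theorem \ref{thm1}, $r\in\{s_0,s\}$, $T<T^*$, and
\begin{equation}\label{ass}
E_{s_0}(T)+Y_{s_0}(T)\le\delta,
\end{equation}
where $\delta$ is small and independent of $T$. We omit the argument $T$. Since $s_0>5/2$, Bernstein's inequality gives
\begin{equation}\label{small}
\|U\|_{L^\infty_TW^{1,\infty}}+\|\nabla u\|_{L^1_TL^\infty}+\|\nabla^2u\|_{L^2_TL^\infty}\lesssim\delta .
\end{equation}
In particular $\frac12\le\rho\le\frac32$, and Proposition \ref{poin} applies at each time.

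\subsection{Estimate of $E_r$}
In the symmetrized energy estimate every error term contains a factor $u$. We integrate that factor in time before summing over frequencies.

\begin{lem}\label{lemE}
Under \eqref{ass}, $E_r^2\lesssim\|U_0\|_r^2+\delta E_r(E_r+Y_r)$.
\end{lem}
\begin{proof}
Write $f^j=\Delta_jf$. Divide the momentum equation by $\rho$, apply $\Delta_j$ to the system, and multiply that equation by $\rho$ again. This gives
\begin{align*}
D_ta^j+\rho\dv u^j&=R^j_a,\\
D_tB^j+b\dv u^j-b\cdot\nabla u^j&=R^j_B,\\
\rho D_tu^j-\LL u^j+P'(\rho)\nabla a^j+\textstyle\sum_kb_k\nabla B_k^j-b\cdot\nabla B^j&=\rho(R^j_u+R^j_{\LL}).
\end{align*}
Here $R_a^j$ and $R_B^j$ are sums of terms $[\Delta_j,u]\partial Z$ and $[\Delta_j,Z]\partial u$. The remainder $R_u^j$ is a sum of terms $[\Delta_j,\Theta(U)]\partial U$ with $\Theta$ smooth and $\Theta(0)=0$, and $R^j_{\LL}=[\Delta_j,\rho^{-1}-1]\LL u$. We apply Lemma \ref{comm} to these four types of terms with $(\sigma_1,\sigma_2)=(1,\infty)$, $(\infty,1)$, $(\infty,\infty)$ and $(\infty,2)$, respectively, taking $g=\nabla u$ in the last case. By \eqref{small},
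\begin{equation}\label{rem}
\begin{aligned}
\big\|2^{jr}\|(R_a^j,R_B^j)\|_{L^1_TL^2}\big\|_{\ell^2}&\lesssim\delta(E_r+Y_r),\\
\big\|2^{jr}\big(\|R_u^j\|_{L^\infty_TL^2}+\|R^j_{\LL}\|_{L^2_TL^2}\big)\big\|_{\ell^2}&\lesssim\delta E_r .
\end{aligned}
\end{equation}

Test the three equations with $\rho^{-1}P'(\rho)a^j$, $B^j$ and $u^j$. Since $\dv b=0$, the first-order coupling terms add up to
\[
-\int_\T\Big(a^j\,u^j\cdot\nabla P'(\rho)+(u^j\cdot\nabla b)\cdot B^j\Big)dx .
\]
Since $D_t\rho=-\rho\dv u$, the transport terms and the derivative of the weight contribute $O(\|\nabla u\|_\infty\|U^j\|_0^2)$. Integrating in time and using \eqref{small}, we obtain
\begin{align*}
\|U^j\|_{L^\infty_TL^2}^2+\|\nabla u^j\|_{L^2_TL^2}^2
\lesssim{}&\|U_0^j\|_0^2+\delta\|U^j\|_{L^\infty_TL^2}^2\\
&+\big(\delta\|u^j\|_{L^1_TL^2}+\|(R_a^j,R_B^j)\|_{L^1_TL^2}\big)\|U^j\|_{L^\infty_TL^2}\\
&+\|R_u^j\|_{L^\infty_TL^2}\|u^j\|_{L^1_TL^2}+\|R^j_{\LL}\|_{L^2_TL^2}\|u^j\|_{L^2_TL^2}.
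\end{align*}
Multiply by $4^{jr}$ and sum. The Cauchy--Schwarz inequality, \eqref{rem} and \eqref{poinu} finish the proof.
\end{proof}

\subsection{Estimate of $N_r$}
A single cross term recovers the dissipation of both $\partial_3B$ and $p$.

\begin{lem}\label{lemN}
Under \eqref{ass}, $N_r\lesssim E_r$. Moreover,
\begin{equation}\label{crosslow}
\frac d{dt}\langle\rho u,G\rangle_{-1}\ge\frac12\|G\|_{-1}^2-C\|u\|_1^2 .
\end{equation}
\end{lem}
\begin{proof}
For $k\le r-1$, equation \eqref{mom} gives
\[
\frac d{dt}\langle\rho u,G\rangle_k=\|G\|_k^2+\langle\LL u+B\cdot\nabla B-\dv(\rho u\otimes u),G\rangle_k+\langle\rho u,\partial_tG\rangle_k .
\]
The last term is $O(\|\rho u\|_{k+1}\|\partial_t(B,\D)\|_k)$. Consequently
\begin{equation}\label{cross}
\frac d{dt}\langle\rho u,G\rangle_k\ge\frac34\|G\|_k^2-C\|B\cdot\nabla B\|_k^2-CI_k^2,
\end{equation}
where $I_k=\|u\|_{k+2}+\|(\rho u,\rho u\otimes u)\|_{k+1}+\|\partial_t(B,\D)\|_k$. By \eqref{mhd}, \eqref{qD} and Lemma \ref{prod},
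\[
I_{-1}\lesssim\|u\|_1,\qquad I_{r-1}\lesssim\|u\|_{r+1}+\|u\|_{s_0}\|Z\|_r .
\]
Taking $k=-1$ and using \eqref{poin1}, we get \eqref{crosslow}.

Next take $k=r-1$. We have $|\langle\rho u,G\rangle_{r-1}|\lesssim E_r^2$ and $\|I_{r-1}\|_{L^2(0,T)}\lesssim E_r$. Integrating \eqref{cross} and using \eqref{poin2}, we find
\[
\|G\|_{L^2_TH^{r-1}}\lesssim E_r\big(1+\|G\|_{L^2_TH^{s_0-1}}\big).
\]
For $r=s_0$ the last term is absorbed by \eqref{ass}, and $\|G\|_{L^2_TH^{s_0-1}}\lesssim\delta$. Hence $\|G\|_{L^2_TH^{r-1}}\lesssim E_r$ for both values of $r$, and \eqref{poin2} gives $N_r\lesssim E_r$.
\end{proof}

\subsection{Estimate of $M_r$}
We next construct a Lyapunov functional equivalent to $\|W\|_0^2$.

\begin{lem}\label{lemM}
Under \eqref{ass}, $M_r\lesssim E_r$.
\end{lem}
\begin{proof}
Let $\kappa=(1+P'(1))^{-1}\in(0,1)$ and $K=\operatorname{diag}(1,1,1-\kappa)$. Comparing linear parts shows that
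\[
B=K(q-e_3)+\kappa\D e_3+Q(Z),
\]
where $Q$ is smooth and vanishes at $0$ together with its gradient. Equations \eqref{mom} and \eqref{qD} can therefore be written as
\begin{align*}
\rho D_tu-\LL u&=-\nabla p+\partial_3(Kw+\kappa pe_3)+f_1,\\
\kappa\,\partial_t\D&=-\dv u+\kappa\,\partial_3u_3+f_2,\\
\partial_tq&=\partial_3u+\big[\partial_3(mu)-(u\cdot\nabla m)e_3\big]+\big[w\cdot\nabla u-u\cdot\nabla w\big].
\end{align*}
Here $f_1=B\cdot\nabla B+Q'(Z)\partial_3Z$, so $\|f_1\|_{-1}\lesssim\delta\|G\|_{-1}$ by \eqref{P1} and \eqref{poin1}. Also $\|f_2\|_0\lesssim\delta\|u\|_1$ by \eqref{small}.

Test the three equations with $u$, $p$ and $Kw$. Since $p$ has mean zero and $\ol{w_3}=0$, the time derivatives of $\D_*$ and $m$ drop out. The linear terms on the right cancel. By \eqref{P1} and \eqref{poin1}, the first bracket contributes at most
\[
\|mu\|_1\|\partial_3w\|_{-1}+\|u\cdot\nabla m\|_1\|w\|_{-1}\lesssim\delta\|u\|_1\|G\|_{-1}.
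\]
After an integration by parts, the second bracket contributes $O(\|\nabla u\|_\infty\|w\|_0^2)$. Thus $e=\int_\T(\rho|u|^2+\kappa p^2+Kw\cdot w)\,dx$ satisfies, by \eqref{poinu},
\[
e'+c\|u\|_1^2\le C\delta\|u\|_1\|G\|_{-1}+C\|\nabla u\|_\infty e .
\]

As $B$ is a smooth function of $(q,\D)$, \eqref{P1} gives
\[
\|G\|_{-1}\lesssim\|(\partial_3w,\nabla p)\|_{-1}\lesssim\|W\|_0 .
\]
So $\mathcal E=e-\eta\langle\rho u,G\rangle_{-1}$ is equivalent to $\|W\|_0^2$ for small $\eta>0$. In addition, $\|W\|_{-1}\lesssim\|u\|_1+\|G\|_{-1}$ by \eqref{poin1}. Using \eqref{crosslow}, and choosing first $\eta$ and then $\delta$ small, we arrive at
\begin{equation}\label{lyap}
\mathcal E'+c\big(\|u\|_1^2+\|W\|_{-1}^2\big)\le C\|\nabla u\|_\infty\mathcal E .
\end{equation}
Multiply \eqref{lyap} by $(1+t)^r$. By interpolation and Young's inequality, the term created by the weight obeys
\begin{align*}
r(1+t)^{r-1}\mathcal E&\le C\big((1+t)^r\|W\|_{-1}^2\big)^{\frac{r-1}r}\big(\|W\|_{r-1}^2\big)^{\frac1r}\\
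&\le\frac c2(1+t)^r\|W\|_{-1}^2+C\|W\|_{r-1}^2 .
\end{align*}
Gronwall's inequality and \eqref{small} give $M_r^2\lesssim\|U_0\|_0^2+N_r^2$. It remains to apply Lemma \ref{lemN}.
\end{proof}

\subsection{Estimate of $Y_r$}
The slowest linear modes of frequency $2^j$ relax in a time of order $4^j$. We cut the time integral at that point.

\begin{lem}\label{lemY}
Under \eqref{ass}, $Y_r\lesssim E_r$.
\end{lem}
\begin{proof}
Apply the Cauchy--Schwarz inequality separately on $\{t\le4^j\}$ and $\{t>4^j\}$. Since $r>1$,
\[
\|\Delta_ju\|_{L^1_TL^2}\lesssim2^j\|\Delta_ju\|_{L^2_TL^2}+2^{j(1-r)}\|(1+t)^{\frac r2}\Delta_ju\|_{L^2_TL^2}.
\]
Multiplying by $2^{jr}$ and taking the $\ell^2$ norm gives $Y_r\lesssim E_r+M_r\lesssim E_r$.
\end{proof}

\subsection{Estimate of the averaged variables}
The last estimate gives the rate at which $(m,\D_*)$ converges. It relies on the damping of the averaged velocity and total pressure found in \cite{LLWX}, and on the shifted time weight used there.

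\begin{lem}\label{lemA}
Under \eqref{ass}, $\|(1+t)^{\frac{s+1}2}\partial_t(m,\D_*)\|_{L^2_TL^2}\lesssim E_s$.
\end{lem}
\begin{proof}
Put $g(t)=\|W\|_{s_0-1}(\|u\|_1+\|W\|_{-1})$. Interpolation between $M_{s_0}$ and $E_{s_0}$ gives $\|W\|_{s_0-1}\lesssim\delta(1+t)^{-1/2}$. Hence
\begin{equation}\label{g}
\|(1+t)^{\frac{s+1}2}g\|_{L^2(0,T)}\lesssim M_s\lesssim E_s .
\end{equation}
A smooth function $\Theta(Z)$ is a smooth function of $(q,\D)$, and the variation of $(q,\D)$ along vertical lines is that of $(w,p)$. Together with $B_h=\rho w_h$ and the embeddings $H^1\subset L^6$ and $H^{s_0-1}\subset W^{1,3}\cap L^\infty$, this gives
\begin{equation}\label{osc}
\big(\|\wt{\Theta(Z)}\|_\infty+\|(B_h,W)\|_\infty\big)\|u\|_1+\|u\cdot\nabla W\|_0\lesssim g .
\end{equation}

The field $v=\ol{\rho u_h}=\ol\rho\,\ol{u_h}+\ol{\wt a\,u_h}$ has mean zero, and $\|v-\ol{u_h}\|_0\lesssim\delta\|v\|_0+g$. Averaging the horizontal part of \eqref{mom}, we obtain
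\[
\partial_tv-\LL v+\nabla\ol p=g_1:=\LL(\ol{u_h}-v)+\dv_h\ol{(B_h\otimes B_h-\rho u_h\otimes u_h)} .
\]
Here $\|B_h\otimes B_h\|_{-1}\lesssim g$ by \eqref{P1}. Next put $\Gamma=\rho P'(\rho)+|b|^2$, which equals $\kappa^{-1}$ at the equilibrium. Since $b\cdot(b\cdot\nabla u)=b_3^2\partial_3u_3+O(|B_h||\nabla u|)$ and $\ol{\partial_3u_3}=0$, \eqref{qD} and \eqref{osc} show that $\|\partial_t\ol\D+\ol\Gamma\dv_h\ol{u_h}\|_0\lesssim g$. Therefore
\[
\kappa\,\partial_t\ol\D+\dv_hv=g_2,\qquad\text{with}\qquad\|g_1\|_{-2}+\|g_2\|_{-1}\lesssim\delta\|v\|_0+g .
\]
In particular $|\D_*'|\lesssim\delta\|v\|_0+g$, and $\ol p$ satisfies the same equation as $\ol\D$ with the mean of $g_2$ removed. It follows that
\begin{align*}
\frac d{dt}\big(\|v\|_{-1}^2+\kappa\|\ol p\|_{-1}^2\big)+c\|v\|_0^2&\le C(\delta\|v\|_0+g)(\|v\|_0+\|\ol p\|_{-1}),\\
\frac d{dt}\langle v,\nabla\ol p\rangle_{-2}+c\|\ol p\|_{-1}^2&\le C(\|v\|_0^2+g^2).
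\end{align*}
Adding a small fixed multiple of the second inequality to the first, we get a functional $\mathcal F$, equivalent to $\|(v,\ol p)\|_{-1}^2$, such that
\[
\mathcal F'+c(\mathcal F+\|v\|_0^2)\le Cg^2 .
\]
Multiply by $(\mathcal T+t)^{s+1}$, where $\mathcal T=(s+1)/c$, and integrate. By \eqref{g},
\[
\|(1+t)^{\frac{s+1}2}v\|_{L^2_TL^2}\lesssim E_s .
\]
Finally, $\partial_tm=\ol{w\cdot\nabla u_3-u\cdot\nabla w_3}-\ol{u_h}\cdot\nabla_hm$, so $\|\partial_tm\|_0\lesssim g+\|v\|_0$ by \eqref{osc}. The lemma follows.
\end{proof}

\section{Closure of the estimates and proof of Theorem \ref{thm1}}\label{clo}
Under \eqref{ass}, Lemmas \ref{lemE} and \ref{lemY} give $E_r^2\le C\|U_0\|_r^2+C\delta E_r^2$. Fix $\delta$ so small that all the preceding lemmas hold and $C\delta\le\frac12$. Then
\begin{equation}\label{closed}
E_r+N_r+M_r+Y_r\le C_1\|U_0\|_r,\qquad r\in\{s_0,s\}.
\end{equation}
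The function $E_{s_0}(T)+Y_{s_0}(T)$ is continuous on $[0,T^*)$ by dominated convergence, and it is $O(\varepsilon)$ at $T=0$. Choose $\varepsilon$ so that this initial value and $C_1\varepsilon$ are at most $\delta/2$. By continuity, \eqref{ass} and \eqref{closed} hold for all $T<T^*$. The continuation criterion gives $T^*=\infty$, and \eqref{bound} follows.

The bound for $M_s$ gives $\|W(t)\|_0\lesssim(1+t)^{-s/2}\|U_0\|_s$. By Lemma \ref{lemA} and the Cauchy--Schwarz inequality,
\[
\int_t^\infty\|\partial_\tau(m,\D_*)\|_0\,d\tau\lesssim(1+t)^{-\frac s2}\|U_0\|_s .
\]
Hence $(q,\D)$ converges in $L^2$, at this rate, to a pair $((1+m_\infty(x_h))e_3,\D_\infty)$ with $\D_\infty$ constant. Since $Z$ is a smooth function of $(q,\D)$, the pair $(\rho,b)$ converges at the same rate to some $(\rho_\infty(x_h),\beta_\infty(x_h)e_3)$ with constant total pressure. This proves \eqref{decay} for $k=0$.

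By \eqref{closed}, $\sum_j4^{js}\sup_{t\ge0}\|\Delta_jU(t)\|_0^2\lesssim\|U_0\|_s^2$. Dominated convergence in $j$ shows that the limit belongs to $H^s$ and is attained in $H^s$. Interpolation between $k=0$ and $k=s$ gives \eqref{decay} in full. \qed

\begin{rem}\label{sharp}
To see that the exponent in \eqref{decay} is optimal, let $\Lambda=\Z^3$, $a_0=0$, $u_0=0$ and $B_0=\epsilon\cos(2\pi Nx_1)\sin(2\pi x_3)e_2$. These data are symmetric. By \eqref{bound}, $U/\epsilon$ converges weakly, as $\epsilon\to0$, to the solution of the linearized system. The magnetic part of that solution is $y(t)\cos(2\pi Nx_1)\sin(2\pi x_3)e_2$, where
\[
y''+4\pi^2\mu(N^2+1)y'+4\pi^2y=0,\qquad y(0)=1,\quad y'(0)=0 .
\]
For large $N$ we have $y(t)\ge e^{-Ct/N^2}$. So any estimate $\|B_h(t)\|_k\le\omega(t)\|U_0\|_s$ valid for all the data of Theorem \ref{thm1} forces $\omega(t)\gtrsim t^{-(s-k)/2}$ at the times $t=N^2$.
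\end{rem}

\section{Non-closed field lines and proof of Theorem \ref{thm2}}\label{ins}

\subsection{Necessity of the condition}
We find two closed lines with nonzero magnetic flux between them, and use the conservation of that flux. The lines are produced by the classical finite-dimensional reduction of the action, as in Weinstein \cite{Weinstein}.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
The mean of $b$ is conserved, so the claim is clear if $B_{0,h}$ has nonzero mean. Otherwise $b(t)=\beta e_3+\nabla\times A(t)$, with $\beta$ constant and $A(t)$ periodic. For a curve $\gamma:[0,1]\to\R^3$ with $\gamma(1)=\gamma(0)+e_3$, put
\[
\mathcal A_t(\gamma)=\int_\gamma\big(A(t)\cdot dx+\beta x_1\,dx_2\big).
\]
This number does not change when $\gamma$ is translated by an element of $\Lambda$. By Stokes' theorem, $\mathcal A_t(\gamma_+)-\mathcal A_t(\gamma_-)$ is the flux of $b(t)$ through any cylinder joining the loops $\gamma_\pm$ in $\R^3/\Z e_3$. Fluxes through material surfaces are conserved, by \eqref{frozen}. Hence
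\begin{equation}\label{flux}
\mathcal A_t(\Phi_t\gamma_+)-\mathcal A_t(\Phi_t\gamma_-)\quad\text{does not depend on }t.
\end{equation}

Let $\epsilon=\|B_0\|_{C^1}$. For a horizontal vector $\zeta$ with $|\zeta|\le1$, let $\gamma_{x,\zeta}$ be the integral curve of $(b_0+\zeta)/b_{0,3}$ that starts at $x$. Then $\gamma_{x,\zeta}(\tau)-x-\tau(e_3+\zeta)$ is horizontal, and it is $O(\epsilon)$ in $C^1$ as a function of $(x,\zeta)$, for $0\le\tau\le1$. By the contraction principle there is a unique $\zeta(x)$ for which $\gamma_x:=\gamma_{x,\zeta(x)}$ ends at $x+e_3$. The function $\zeta$ is periodic and $O(\epsilon)$ in $C^1$. By uniqueness, the field line through $x$ passes through $x+e_3$ exactly when $\zeta(x)=0$.

Consider the periodic $C^1$ function $S(x)=\mathcal A_0(\gamma_x)$. Along $\gamma_x$ we have $b_0=b_{0,3}\gamma_x'-\zeta(x)$. For $i=1,2$, the vector $\partial_{x_i}\gamma_x=e_i+O(\epsilon)$ is horizontal. Therefore
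\[
\partial_{x_i}S=\int_0^1\det\big(b_0(\gamma_x),\partial_{x_i}\gamma_x,\gamma_x'\big)d\tau=-\det\Big(\zeta(x),\int_0^1\partial_{x_i}\gamma_x\,d\tau,\,e_3\Big).
\]
Thus $\nabla_hS(x)=0$ if and only if $\zeta(x)=0$. Since \eqref{C} fails, $S$ is not constant. A maximum point and a minimum point of $S$ give closed field lines $\gamma_\pm$ for which the quantity \eqref{flux} equals $\max S-\min S>0$.

Now suppose that $\|B(t)\|_\infty\le\frac12$. The closed lines $\Phi_t\gamma_\pm$ are graphs $x_h=X_\pm(x_3)$ of $1$-periodic functions with $|X_\pm'|\le2\|B_h(t)\|_\infty\le1$. After a lattice translation, $|X_+-X_-|\le C(\Lambda)$. On the cylinder
\[
\Sigma(\theta,z)=\big(\theta X_+(z)+(1-\theta)X_-(z),\,z\big),\qquad0\le\theta,z\le1,
\]
we have $|b-b_3\partial_z\Sigma|\lesssim\|B_h(t)\|_\infty$. The field $b_3\partial_z\Sigma$ is tangent to $\Sigma$, and $\Sigma$ has bounded area. So the flux through $\Sigma$ is $O(\|B_h(t)\|_\infty)$, and $\max S-\min S\lesssim\|B_h(t)\|_\infty$.
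\end{proof}

\subsection{Instability}
Let $\T_h=\R^2/\Lambda_h$. In a planar equilibrium the current $\Delta\psi$ is constant along the level curves of $\psi$. The next lemma shows that a regular deformation of $\psi_0$ stays away from this property. The reason is that the current vanishes where the two zero curves cross, but is positive elsewhere on them.

\begin{lem}\label{static}
For $\alpha\in(0,1)$ and $L\ge1$ there is $\eta>0$ with the following property. Let $\Phi$ be a $C^1$ diffeomorphism of $\T_h$ with $0<\det\nabla\Phi\le L$, and suppose that $\psi=\psi_0\circ\Phi^{-1}$ satisfies $\|\psi\|_{C^{2,\alpha}}\le L$. Then
\[
\|\Delta\psi\,\nabla\psi-\nabla f\|_\infty\ge\eta\qquad\text{for all }f\in C^1(\T_h).
\]
\end{lem}
\begin{proof}
All constants depend only on $\alpha$, $L$ and $\Lambda$. Fix $\theta$ with $\frac1{2+\alpha}<\theta<\frac12$. A change of variables gives
\begin{equation}\label{neg}
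\int_{\T_h}\psi^{-\theta}dx\le L\int_{\T_h}\psi_0^{-\theta}dx\lesssim1 .
\end{equation}

\emph{Step 1: a zero with positive current.} On $\{\psi=0\}$ we have $\nabla\psi=0$ and $\nabla^2\psi\ge0$. This set contains a non-contractible loop, so its $d$-neighborhood has area $\gtrsim d$ for small $d$. Suppose that $\Delta\psi\le d^\alpha$ on $\{\psi=0\}$. Taylor's formula then gives $\psi\lesssim d^{2+\alpha}$ on the neighborhood, and \eqref{neg} yields $d^{1-\theta(2+\alpha)}\lesssim1$. This is false for a small fixed $d$. Hence there are a constant $j_0>0$, a zero $z$ of $\psi$ and a unit vector $\nu$ such that
\[
\Delta\psi(z)\ge j_0,\qquad\partial_\nu^2\psi(z)\ge j_0/2 .
\]
Fix a small $\varrho>0$ such that $\Delta\psi$ and $\partial_\nu^2\psi$ vary by at most $j_0/4$ on every disc of radius $2\varrho$. On the segment $\sigma_1=[z,z+\varrho\nu]$ we have $\Delta\psi\ge\frac34j_0$, and $\psi$ increases strictly from $0$ to at least $c_0=j_0\varrho^2/8$.

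\emph{Step 2: a segment with small current.} Let $z'=\Phi(0)$. Since $\psi_0$ vanishes to fourth order at $0$ and $\Phi^{-1}$ is Lipschitz, $\nabla^2\psi(z')=0$. So $|\Delta\psi|\le j_0/4$ on the disc of radius $2\varrho$ about $z'$. By \eqref{neg}, $\psi$ reaches a fixed value $c_1>0$ within distance $\varrho$ of $z'$. We may take $2c_1\le\min\{c_0,\frac12\}$.

Apply the mean value theorem on a segment from $z'$ to such a point. We find a point within distance $\varrho$ of $z'$ where $c_1/2\le\psi\le c_1$ and $|\nabla\psi|\ge c_1/(2\varrho)$. As $\|\psi\|_{C^2}\le L$, there is a short segment $\sigma_2$ starting at this point and contained in the larger disc, on which $\psi$ increases strictly from $c'$ to $c''$, with
\[
c_1/2\le c'<c''\le2c_1,\qquad c''-c'\gtrsim1 .
\]

\emph{Step 3: circulation.} The function $\log\psi_0$ is strictly concave on the cell $0<y_1,y_2<1$ and tends to $-\infty$ at its boundary. Hence, for $c\in[c_1/2,2c_1]$, the set $\{\psi_0=c\}$ is a single periodic orbit of $\nabla^\perp\psi_0$, with period $\lesssim1$. The identity
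\begin{equation}\label{push}
\nabla\Phi\,\nabla^\perp\psi_0=(\det\nabla\Phi)\,(\nabla^\perp\psi)\circ\Phi
\end{equation}
shows that $\{\psi=c\}$ is a closed curve of length $\lesssim1$.

Form a loop $\gamma$ as follows. Go up $\sigma_1$ from level $c'$ to level $c''$, follow $\{\psi=c''\}$ to $\sigma_2$, go down $\sigma_2$, and return along $\{\psi=c'\}$. This loop has length $\lesssim1$, and
\[
\oint_\gamma(\Delta\psi\nabla\psi-\nabla f)\cdot dx=\oint_\gamma\Delta\psi\,d\psi\ge\Big(\frac34-\frac14\Big)j_0(c''-c')\gtrsim1 .
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Suppose that $T^*=\infty$ and that the supremum in \eqref{growth} is finite for some $\alpha$. Constants may now depend on this supremum and on $\epsilon$. By uniqueness the solution is independent of $x_3$. Let $\Phi_t$ now denote the flow of $u_h$ on $\T_h$, and put $\psi=\psi_0\circ\Phi_t^{-1}$. By \eqref{frozen} and \eqref{push},
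\[
\det\nabla\Phi_t=\rho^{-1}\circ\Phi_t,\qquad B_h=\epsilon\nabla^\perp\psi .
\]
So Lemma \ref{static} applies at all times with the same $L$. Let $\mathbb P$ be the Leray projector on $\T_h$, and set
\[
J=\mathbb P\dv(B_h\otimes B_h)=-\epsilon^2\,\mathbb P(\Delta\psi\nabla\psi).
\]
Since $\mathbb P$ is bounded on $C^{0,\alpha}$, the family $J(t)$ is bounded in $C^{0,\alpha}$, and the lemma gives $\|J(t)\|_\infty\ge\epsilon^2\eta$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{Jlow}
\inf_{t\ge0}\|J(t)\|_{-3}>0 .
\end{equation}

Define $\Psi\ge0$ by $\rho\Psi''(\rho)=P'(\rho)$ and $\Psi(1)=\Psi'(1)=0$. The energy identity
\[
\frac d{dt}\int_\T\Big(\frac12\rho|u|^2+\Psi(\rho)+\frac12|b|^2\Big)dx=\langle\LL u,u\rangle_0
\]
and \eqref{poinu} show that $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1)$. The horizontal momentum equation gives
\[
\partial_t\mathbb P(\rho u_h)=J+\mu\Delta\mathbb Pu_h-\mathbb P\dv(\rho u_h\otimes u_h).
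\]
The last two terms are $O(\|u\|_1)$ in $H^{-3}$, because $L^1(\T_h)\subset H^{-2}(\T_h)$. Also $\|\partial_tJ\|_{-3}\lesssim\|\partial_tB_h\|_0\lesssim\|u\|_1$. Therefore
\[
\frac d{dt}\langle\rho u_h,J\rangle_{-3}\ge\frac12\|J\|_{-3}^2-C\|u\|_1^2 .
\]
The quantity $\langle\rho u_h,J\rangle_{-3}$ is bounded, so $\int_0^\infty\|J\|_{-3}^2\,dt<\infty$. This contradicts \eqref{Jlow} and proves the alternative. The final assertion follows from the continuation criterion and the embedding $H^s\subset C^{1,\alpha}$ for small $\alpha>0$.
\end{proof}

\end{document}
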